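\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\W}{\mathcal W}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Singular Monge-Amp\`ere equations and volumes of caps]
{Sharp moduli of continuity for singular Monge-Amp\`ere equations on
arbitrary bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Monge-Amp\`ere equation, modulus of continuity, volume of
caps, Wolff potential, floating body}

\begin{abstract}
We determine the global H\"older regularity of the convex solution to
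$\det D^2u=|u|^{-p}$, $p\geq0$, with zero boundary data on every bounded convex
domain in $\R^n$. For $0<\beta<1$, the solution is $C^\beta$ up to the boundary
if and only if the caps of height $h$ have volume $O(h^{\beta(n+p)/2})$. For
$p>1$ we find the whole modulus of continuity, up to constants depending only
on $n$ and $p$. When $p>n$ or $n+p<4$ we obtain two-sided pointwise estimates,
and in dimensions two and three we characterize the domains on which the
solution is Lipschitz.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

We ask how the shape of a bounded open convex domain $\Omega\subset\R^n$
($n\geq2$) determines the boundary regularity of the convex solution
$u\in C^\infty(\Omega)\cap C(\Ob)$ to
\begin{equation}\label{MA}
\left\{
\begin{alignedat}{2}
\det D^2u&=|u|^{-p}\quad&&\text{in }\Omega,\\
u&=0&&\text{on }\p\Omega,
\end{alignedat}
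\right.
\end{equation}
where $p\geq0$. Our answer is given in terms of the volumes that hyperplanes
cut off from $\Omega$, and it requires no assumption on $\p\Omega$.

The case $p=0$ is classical, and the case $p=n+2$, which describes hyperbolic
affine spheres, was solved by Cheng and Yau \cite{CY}. For all $p>0$, Le
\cite[Theorem 1.1]{L1} proved that \eqref{MA} has a unique solution and that
$u\in C^{\frac2{n+p}}(\Ob)$. He showed that this exponent is optimal on
domains with a flat boundary part, first for $p\geq1$ in \cite{L1} and then for
all $p>0$ in \cite{L2}. At the other extreme, on smooth uniformly convex
domains, the exponent is $\frac{n+1}{n+p}$ when $p>1$ (Lazer--McKenna
\cite{LM}), and $u$ is globally $C^{1,\beta}$ when $0<p<1$ (Le--Savin
\cite{LS}).

Between these extremes, Jian--Li \cite{JL}, Jian--Li--Tu \cite{JLT}, Li
\cite{Li} and Jian--Wang \cite{JW} obtained H\"older estimates when $\Omega$
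can be enclosed, at its boundary points, by model domains of power type, such
as $\{x_n>\sum c_i|x_i|^{a_i}\}$. See also \cite{CJ,CJLL} for related equations.
Nie \cite{Nie} recently showed that $u$ has infinite slope at a
$k$-dimensional flat boundary piece when $p\geq n-2k$, and that this threshold
is sharp under an exterior cone condition. Sharp logarithmic rates at
$(n-1)$-dimensional flat pieces for $\det D^2u=|u|^{n-2}$ are due to Le
\cite{L3} and Gu \cite{Gu}. To our knowledge, a condition on a general convex
domain that is both necessary and sufficient for $u\in C^\beta(\Ob)$ has not
been given before.

For a unit vector $e$ and $t>0$, let
\[
\ell_e(x)=e\cdot x-\inf_{y\in\Omega}e\cdot y,\qquad
K_e(t)=\{x\in\Omega:\ell_e(x)<t\}.
\]
We call $K_e(t)$ a \emph{cap of height $t$}, and we put
\[
V_e(t)=|K_e(t)|,\qquad V(t)=\sup_{|e|=1}V_e(t).
\]
To a positive, bounded, nondecreasing function $f$ on $(0,\infty)$ and a number
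$\theta>0$ we associate the potential of Wolff type
\[
\W_\theta[f](h)=h\left(\int_h^\infty
\Big(\frac{f(t)^2}{t^{n+p}}\Big)^{\frac1\theta}\frac{dt}{t}
\right)^{\frac{\theta}{n+p}}.
\]
The modulus of continuity of $u$ is
\[
\omega(h)=\max\{|u(x)-u(y)|:x,y\in\Ob,\ |x-y|\leq h\}.
\]
Unless we say otherwise, $c$ and $C$ are positive constants depending
\emph{only on $n$ and $p$}, and $X\asymp Y$ means $cY\leq X\leq CY$.

Here is our main result.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ ($n\geq2$) be a bounded open convex domain, let
$p\geq0$, and let $u\in C^\infty(\Omega)\cap C(\Ob)$ be the convex solution to
\eqref{MA}.
\begin{enumerate}
\item[(i)] If $p>1$, then
\[
\omega(h)\asymp V(h)^{\frac2{n+p}}\quad\text{for all }h>0.
\]
\item[(ii)] If $0\leq p\leq1$, then
\[
c\sup_{|e|=1}\W_{2-p}[V_e](h)\leq\omega(h)\leq C\,\W_{2-p}[V](h)
\quad\text{for all }h>0.
\]
\item[(iii)] For all $p\geq0$ and $0<\beta<1$, we have $u\in C^\beta(\Ob)$ if
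and only if
\[
S_\beta:=\sup_{h>0}h^{-\beta}V(h)^{\frac2{n+p}}<\infty.
\]
Moreover, $cS_\beta\leq[u]_{C^\beta(\Ob)}\leq C(n,p,\beta)S_\beta$.
\end{enumerate}
\end{thm}

The estimate of \cite{L1} corresponds to the trivial bound
$V(h)\leq(\diam\Omega)^{n-1}h$. An enclosing model domain as above gives
$V_{e_n}(h)=O(h^{1+\sum1/a_i})$. Two consequences of the theorem follow. The
first is a converse to the optimality statements of \cite{L1,L2}. The second
shows that (ii) gives exact logarithmic corrections and, for $r=2$, that (i) is
false for every $p\leq1$.

\begin{cor}\label{cor}
Let $u$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] Assume $n+p>2$, and let
$F=\sup_e\mathcal H^{n-1}(\p\Omega\cap\{\ell_e=0\})$. Then
\[
\liminf_{h\to0}h^{-\frac2{n+p}}\omega(h)\asymp
\limsup_{h\to0}h^{-\frac2{n+p}}\omega(h)\asymp F^{\frac2{n+p}}.
\]
Thus $\omega(h)=o(h^{\frac2{n+p}})$ if and only if $\p\Omega$ contains no open
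piece of a hyperplane.
\item[(ii)] Let $\Omega=\{\sum|x_i|^r<1\}$ with $2\leq r<\infty$, and let
$\beta=\frac{2(r+n-1)}{r(n+p)}$. For $0<h<1/2$, up to constants depending on
$n,p,r$, the modulus $\omega(h)$ is
\[
h^\beta\ \text{ if }\beta<1,\qquad
h|\log h|^{\frac{2-p}{n+p}}\ \text{ if }\beta=1,\qquad
h\ \text{ if }\beta>1.
\]
\end{enumerate}
\end{cor}

Our second theorem describes $u$ at each point.

\begin{thm}\label{point}
Let $\Omega$, $p$ and $u$ be as in Theorem \ref{main}, and let $x\in\Omega$.
\begin{enumerate}
\item[(i)] If $p>n$, then
\[
|u(x)|\asymp v_\Omega(x)^{\frac2{n+p}},
\]
where $v_\Omega(x)=\inf_eV_e(\ell_e(x))$ is the least volume cut off from
$\Omega$ by a hyperplane through $x$.
\item[(ii)] If $n+p<4$, then
\[
|u(x)|\asymp\inf_{|e|=1}\W_{2-p}[V_e](\ell_e(x)),\qquad
\omega(h)\asymp\sup_{|e|=1}\W_{2-p}[V_e](h)\quad(h>0).
\]
In particular, $u$ is Lipschitz on $\Ob$ if and only if
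\begin{equation}\label{Dini}
\sup_{|e|=1}\int_0^1\Big(\frac{V_e(t)^2}{t^{n+p}}\Big)^{\frac1{2-p}}
\frac{dt}t<\infty.
\end{equation}
\item[(iii)] For all $n\geq2$ and $p\geq0$,
\[
c\,\Gamma(x)\leq|u(x)|\leq
C\,\Gamma(x)\Big(1+\log\frac{\diam\Omega}{\dist(x,\p\Omega)}\Big)^2,
\]
where
$\Gamma(x)=\inf_e\sup_{t\geq\ell_e(x)}t^{-1}\ell_e(x)V_e(t)^{\frac2{n+p}}$.
\end{enumerate}
\end{thm}

The sets $\{v_\Omega\geq\delta\}$ are the convex floating bodies of $\Omega$
\cite{BL,SW}, so (i) traps each sublevel set of $u$ between two floating
bodies with comparable parameters. For the single value $p=n+2$ the equation is
projectively invariant, and estimates of this kind can be obtained from
Benz\'ecri's compactness theorem, as in Benoist--Hulin \cite{BH}. We claim no
novelty for (i) in that case.

Our last result gives the exact growth at flat pieces of critical dimension.
It supplies, for $p\geq0$, the logarithmic estimate anticipated in the
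introduction of \cite{Nie}. Its hypotheses hold at every $k$-dimensional face
of a convex polytope.

\begin{prop}\label{face}
Let $k\geq0$ be an integer with $p=n-2k\geq0$, and let $u$ solve \eqref{MA}.
Let $L$ be a $k$-dimensional affine subspace, and let $x_0$ be an interior
point of $\p\Omega\cap L$ relative to $L$. Assume that there is a unit vector
$e$ such that $\ell_e(x_0)=0$ and $\dist(\cdot,L)/\ell_e$ is bounded in
$\Omega$. Then, for each $x_1\in\Omega$, the quantity $|u(x_0+h(x_1-x_0))|$ lies
between two positive constant multiples of
\[
h\,|\log h|^{\frac{k+1}{n+p}}\qquad\text{as }h\to0^+.
\]
\end{prop}

\begin{rem}
We comment on the ranges of $p$.
\begin{enumerate}
\item[(i)] Theorem \ref{point} (i) fails on a cube for every $p\leq n$. On a
main diagonal, at distance $h$ from a vertex, we have $v_\Omega=O(h^n)$. On the
other hand, $|u|/h$ is bounded below by convexity, and it is unbounded when
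$p=n$ by Proposition \ref{face}.
\item[(ii)] The pointwise estimate in Theorem \ref{point} (ii) fails on a cube
when $n+p=4$ and $n=3,4$. At a face of dimension $n-2$ it would bound the
logarithmic exponent by $\frac{n-2}4$, while the true exponent is
$\frac{n-1}4$.
\item[(iii)] For $p\geq1$, $u$ is never Lipschitz. This follows from Theorem
\ref{main}, since an inscribed ball touching $\p\Omega$ yields a direction $e$
with $\liminf_{t\to0}t^{-\frac{n+1}2}V_e(t)>0$. Hence Lipschitz regularity is
decided for all $p\geq0$ when $n\leq3$.
\item[(iv)] When $p\leq1$ and $n+p\geq4$, a gap remains between the two sides
of Theorem \ref{main} (ii), which differ in the order of the supremum and the
integral. For $n\geq4$ and $p<1$ we thus prove only that \eqref{Dini} is
necessary for Lipschitz regularity, and that it is sufficient when $V_e$ is
replaced by $V$.
\end{enumerate}
\end{rem}

The upper bounds in Theorem \ref{main} do not come from a global subsolution.
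We follow the decay of $\max(|u|-A\dist(\cdot,\p\Omega))$ as the slope $A$
increases. The point is that the bound at one slope confines a section of $u$
at the next slope to a cylinder over a single cap. This scheme is in the spirit
of the Wolff potential estimates of Kilpel\"ainen--Mal\'y \cite{KM}, with
slopes in place of levels. The idea of expressing an optimal modulus of
continuity through the affine geometry of the domain appears in the work of
Griffin--Idu--Jerrard \cite{GIJ} on convex functions of finite Monge-Amp\`ere
mass.

We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $a_+=\max\{a,0\}$. We often use
John's lemma: every bounded open convex set $D\subset\R^n$ satisfies
$z+E\subset D\subset z+nE$ for some point $z$ and some open ellipsoid $E$
centered at the origin.

Section \ref{tools} contains comparison lemmas, a growth estimate for $V$, and
the iteration. Theorem \ref{main} and Corollary \ref{cor} are proved in Section
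\ref{sec3}, and Theorem \ref{point} and Proposition \ref{face} in Section
\ref{sec4}.

\section{Comparison lemmas and volumes of caps}\label{tools}

From now on we work with $w=-u$. It is concave, positive in $\Omega$, zero on
$\p\Omega$, and satisfies $\det(-D^2w)=w^{-p}$. For $x\in\Ob$ and $h>0$, let
\[
d(x)=\dist(x,\p\Omega)=\min_{|e|=1}\ell_e(x),\qquad
m_e(h)=\max\{w(y):y\in\Ob,\ \ell_e(y)\leq h\}.
\]

\begin{lem}\label{elem}
For $0<h\leq t$ and $x\in\Omega$, we have
\begin{gather}
V_e(t)\leq(t/h)^nV_e(h),\qquad m_e(t)\leq(t/h)\,m_e(h),\label{dil}\\
\mathcal H^{n-1}(\Omega\cap\{\ell_e=h\})\leq nV_e(h)/h,\label{slice}\\
\omega(h)=\max_{\{d\leq h\}}w=\sup_em_e(h),\qquad
w(x)=\min_em_e(\ell_e(x)).\label{omega}
\end{gather}
\end{lem}

\begin{proof}
Pick $x_0\in\p\Omega$ with $\ell_e(x_0)=0$. The map
$y\mapsto\tilde y=x_0+\frac ht(y-x_0)$ sends $K_e(t)$ into $K_e(h)$, and
$w(\tilde y)\geq\frac htw(y)$. This gives \eqref{dil}. The open cone with
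vertex $x_0$ and base $\Omega\cap\{\ell_e=h\}$ lies in $K_e(h)$, which gives
\eqref{slice}.

Clearly $\omega(h)\geq\max_{\{d\leq h\}}w=\sup_em_e(h)$. Given $y,z\in\Ob$ with
$0<|y-z|\leq h$, translate both points in the direction $z-y$ as far as $\Ob$
allows. We obtain $\tilde y\in\Ob$ and $\tilde z\in\p\Omega$. Then
$d(\tilde y)\leq h$ and, by concavity,
$w(y)-w(z)\leq w(\tilde y)-w(\tilde z)=w(\tilde y)$. This proves the formula
for $\omega$. Finally, $w(x)\leq m_e(\ell_e(x))$ for every $e$, and concavity
gives equality if $Dw(x)=|Dw(x)|e$.
\end{proof}

The next lemma is standard. Part (i) is the argument of \cite[Lemma 2.3]{L1}.

\begin{lem}[Estimates on convex subsets]\label{local}
Let $D\subset\R^n$ be bounded, open and convex, and let
$v\in C^2(D)\cap C(\overline D)$ be concave and nonnegative.
\begin{enumerate}
\item[(i)] If $\det(-D^2v)\geq\lambda>0$ in $D$, then
$(\max v)^n\geq c(n)\lambda|D|^2$.
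\item[(ii)] Let $\ell$ be affine and positive in $D$, let $H=\sup_D\ell$, and
let $0\leq q\leq1$. If $\det(-D^2v)\leq\Lambda\ell^{-q}$ in $D$ and $v=0$ on
$\p D$, then $(\max v)^n\leq C(n)\Lambda H^{-q}|D|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are affinely invariant, so we may assume
$B_1\subset D\subset B_n$.

(i) The map $Dv$ is injective, and $|Dv|\leq2\max v$ in $B_{1/2}$. Hence
$\lambda|B_{1/2}|\leq|Dv(B_{1/2})|\leq(2\max v)^n|B_1|$.

(ii) After a rigid motion, $\ell$ is a nondecreasing function of $x_n$ alone,
$\inf_Dx_n=0$, and $D\subset\{|x'|<n,\ 0<x_n<2n\}$. Then $\ell\geq Hx_n/(2n)$
in $D$. The convex function $\phi=|x'|^2-\sqrt{x_n}$ satisfies
$\det D^2\phi=2^{n-3}x_n^{-3/2}\geq c(n)x_n^{-q}$ in $D$. Thus
$\det D^2(a\phi)>\det(-D^2v)$ in $D$ if $a^n=C(n)\Lambda H^{-q}$ with $C(n)$
large. It follows that $v+a\phi$ has no interior maximum, and so
$\max v\leq a\operatorname{osc}_D\phi\leq C(n)a$.
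\end{proof}

In the following comparison principle, the barrier need not vanish on the
boundary or have a sign.

\begin{lem}[Comparison principle]\label{barrier}
Let $\ell$ be affine and positive in $\Omega$, let $M>0$, and let
$\Phi\in C(\Ob)$ satisfy $|\Phi|\leq C_0\ell$. Suppose that at each
$x\in\Omega$, $\Phi$ is locally touched from below by a $C^2$ function $\phi$
with
\[
D^2\phi(x)>0,\qquad\det D^2\phi(x)\geq M^{-1}\ell(x)^{-p}.
\]
Then $w\leq(1+4C_0)M^{\frac1{n+p}}\ell$ in $\Omega$.
\end{lem}

\begin{proof}
Let $A=M^{\frac1{n+p}}$ and $G=w-A\ell-2A(C_0\ell-\Phi)$. It suffices to show
that $G\leq0$. This holds on $\p\Omega$. At a positive interior maximum $x$ we
would have $w>A\ell$ and $-D^2w\geq2AD^2\phi$. This gives the contradiction
\[
(A\ell)^{-p}\geq w^{-p}\geq(2A)^nM^{-1}\ell^{-p}=2^n(A\ell)^{-p}
\quad\text{at }x.\qedhere
\]
\end{proof}

In a fixed direction, the exponent $n$ in \eqref{dil} cannot be lowered. The
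largest cap, however, never grows faster than the caps of a ball.

\begin{lem}[Growth of the largest cap]\label{growth}
For $0<h\leq t$, we have $V(t)\leq C(n)(t/h)^{\frac{n+1}2}V(h)$.
\end{lem}

\begin{proof}
Fix $e$. By John's lemma, there are a point $z$ and a closed ellipsoid $E$
centered at the origin with $z+2E\subset\overline{K_e(t)}$ and
$|E|\geq(2n)^{-n}V_e(t)$. Let $\sigma\geq0$ be the largest number such that
$E'=z-\sigma e+E\subset\Ob$. Since $\ell_e(z)\leq t$, we have $\sigma\leq t$.

The ellipsoid $E'$ meets $\p\Omega$, so $\min_{E'}\ell_\nu=0$ for some unit
vector $\nu$. Let $\rho=\max_{y\in E}\nu\cdot y$. Then
$\ell_\nu(z-\sigma e)=\rho$, while $\ell_\nu(z)\geq2\rho$ because
$z+2E\subset\Ob$. Therefore $\rho\leq\sigma\leq t$. Consequently $K_\nu(h)$
contains the interior of $E'\cap\{\ell_\nu<\rho h/t\}$. An affine map taking
$E'$ onto the unit ball takes this set onto a cap of height $h/t$. Hence
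\[
V(h)\geq V_\nu(h)\geq c(n)(h/t)^{\frac{n+1}2}|E|
\geq c(n)(h/t)^{\frac{n+1}2}V_e(t).\qedhere
\]
\end{proof}

We record two properties of $\W_\theta$. If $f$ is nondecreasing and
$g(t)=(f(t)^2t^{-n-p})^{1/\theta}$, then
\begin{equation}\label{dyadic}
c\int_{\tau/2}^{\tau}g(t)\frac{dt}t\leq g(\tau)\leq
C\int_\tau^{2\tau}g(t)\frac{dt}t,
\end{equation}
with constants depending on $n,p,\theta$. Also, if $2\mu<n+p$, direct
integration shows that
\begin{equation}\label{power}
f(t)\leq f_0\,(t/h)^\mu\ \text{ for all }t\geq h\quad\Longrightarrow\quad
\W_\theta[f](h)\leq C(n,p,\theta,\mu)f_0^{\frac2{n+p}}.
\end{equation}

\begin{lem}[Iteration on slopes]\label{iter}
Let $\delta$ be either $d$ or one of the functions $\ell_e$, and put
\[
b(A)=\max_{\Ob}(w-A\delta)\qquad(A\geq0).
\]
Let $f$ be positive, bounded and nondecreasing, and let $\theta>0$. Suppose
that
\begin{equation}\label{step}
b(A)^{n+p}\leq C_0\Big(1-\frac AB\Big)^{-\theta}f\Big(\frac{b(A)}B\Big)^2
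\end{equation}
whenever $0\leq A<B$ and $b(B)=b(A)/2>0$. Then, for all $h>0$,
\[
w\leq C(n,p,\theta,C_0)\,\W_\theta[f](h)\quad\text{in }
\Ob\cap\{\delta\leq h\}.
\]
\end{lem}

\begin{proof}
Here constants may also depend on $\theta$ and $C_0$. The function $b$ is
continuous and nonincreasing, and $b(0)>0$. Since $\Ob\cap\{\delta=0\}$ is a
nonempty subset of $\p\Omega$, we have $b(A)\to0$ as $A\to\infty$. Choose
$0=A_0<A_1<\cdots$ with $b(A_j)=2^{-j}b(0)$. For $j\geq1$, let
$\tau_j=b(A_{j-1})/A_j$, so that $\tau_{j+1}\leq\tau_j/2$. Set
\[
s=\frac{n+p}\theta,\qquad g(t)=f(t)^{2/\theta}t^{-s},\qquad
I=\int_h^\infty g(t)\frac{dt}t.
\]
Using $1-y^s\leq\max\{1,s\}(1-y)$ for $0\leq y\leq1$, we get from \eqref{step}
\begin{equation}\label{incr}
A_j^s-A_{j-1}^s\leq CA_j^s\Big(1-\frac{A_{j-1}}{A_j}\Big)\leq Cg(\tau_j).
\end{equation}
Let $J\geq1$ be the first index with $\tau_J<h$. The intervals
$(\tau_j,2\tau_j)$, $1\leq j<J$, are disjoint and lie in $(h,\infty)$. Summing
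\eqref{incr} and using \eqref{dyadic}, we find $A_{J-1}^s\leq CI$. Next, by
\eqref{incr} for $j=J$, the monotonicity of $f$, and \eqref{dyadic},
\[
b(A_{J-1})^s=\tau_J^sA_J^s\leq h^sA_{J-1}^s+Cf(h)^{2/\theta}\leq Ch^sI.
\]
Where $\delta\leq h$, we conclude that
$w\leq A_{J-1}h+b(A_{J-1})\leq ChI^{1/s}=C\,\W_\theta[f](h)$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{sec3}

\begin{lem}[Upper bounds]\label{upper}
Let $p\geq0$ and $q=\min\{p,1\}$. For all $h>0$ and all unit vectors $e$,
\begin{align}
\omega(h)&\leq C\,\W_{2-q}[V](h),\label{up1}\\
m_e(h)&\leq C\,\W_{2n}[V_e](h).\label{up2}
\end{align}
\end{lem}

\begin{proof}
We verify \eqref{step}, with $\delta=d$ for \eqref{up1} and with
$\delta=\ell_e$ for \eqref{up2}.

{\it Step 1: A section of $w$.} Let $0\leq A<B$ and $b(B)=b(A)/2>0$. Write
\[
b=b(A),\qquad\tau=\frac bB,\qquad
T=\frac b{B-A}=\Big(1-\frac AB\Big)^{-1}\tau\geq\tau.
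\]
If $\delta=d$, choose $e$ so that $\ell_e=d$ at a maximum point of $w-Bd$. In
both cases we then have $\delta\leq\ell_e$ and $\max_{\Ob}(w-B\ell_e)=b/2$.
Let
\[
\ell=\ell_e+\frac\tau4,\qquad v=w-B\ell,\qquad D=\{x\in\Omega:v(x)>0\}.
\]
Then $D$ is open and convex, $\overline D\subset\Omega$, $v=0$ on $\p D$, and
$\max v=b/4$. By the definition of $b(A)$,
\begin{equation}\label{trap}
B\ell_e<w\leq A\delta+b\quad\text{in }D.
\end{equation}
As $\delta\leq\ell_e$, this gives $D\subset K_e(T)$. Note also that
$w>B\ell>b/4$ in $D$.

{\it Step 2: The case $\delta=\ell_e$.} By \eqref{dil},
$|D|\leq(T/\tau)^nV_e(\tau)$. Since $\det(-D^2v)\leq(b/4)^{-p}$ in $D$, Lemma
\ref{local} (ii) with exponent $0$ gives
\[
b^{n+p}\leq C(T/\tau)^{2n}V_e(\tau)^2.
\]
This is \eqref{step} with $\theta=2n$ and $f=V_e$, and \eqref{up2} follows.

{\it Step 3: The case $\delta=d$.} Now \eqref{trap} and $A<B$ also give
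\[
d>\ell_e-\tau\quad\text{in }D.
\]
Hence, if $x\in D$ and $\ell_e(x)=t\geq\tau$, the point $x-(t-\tau)e$ belongs
to $\Omega\cap\{\ell_e=\tau\}$. In other words, $D\setminus K_e(\tau)$ lies in
the right cylinder over $\Omega\cap\{\ell_e=\tau\}$. Let $H=\sup_D\ell$, so
that $\tau/4\leq H\leq2T$. By \eqref{slice},
\[
|D|\leq V_e(\tau)+nH\frac{V_e(\tau)}\tau\leq(n+4)\frac H\tau V(\tau).
\]
In $D$ we have $\det(-D^2v)=w^{-p}\leq(b/4)^{q-p}(B\ell)^{-q}$. Lemma
\ref{local} (ii) and $b=B\tau$ now yield
\[
b^n\leq Cb^{q-p}(BH)^{-q}\Big(\frac H\tau\Big)^2V(\tau)^2
=Cb^{-p}\Big(\frac H\tau\Big)^{2-q}V(\tau)^2
\leq Cb^{-p}\Big(\frac T\tau\Big)^{2-q}V(\tau)^2.
\]
This is \eqref{step} with $\theta=2-q$ and $f=V$. Lemma \ref{iter} and
\eqref{omega} give \eqref{up1}.
\end{proof}

For the lower bounds we subtract supporting planes and apply Lemma \ref{local}
(i) on cones. A related argument at flat boundary parts is used by Gu
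\cite{Gu}.

\begin{lem}[Lower bounds]\label{lower}
For all $h>0$ and all unit vectors $e$,
\begin{alignat}{2}
m_e(h)&\geq cV_e(h)^{\frac2{n+p}}&&\quad\text{if }p\geq0,\label{low1}\\
m_e(h)&\geq c\,\W_{2-p}[V_e](h)&&\quad\text{if }0\leq p<2.\label{low2}
\end{alignat}
\end{lem}

\begin{proof}
Lemma \ref{local} (i), with $D=K_e(h)$, $v=w$ and $\lambda=m_e(h)^{-p}$, gives
\eqref{low1}. Taking $h$ large, we get in particular
\begin{equation}\label{sup}
|\Omega|^2\leq C(\max w)^{n+p}.
\end{equation}

Now let $p<2$ and $A=m_e(h)/h$. By \eqref{dil}, $w\leq A\max\{\ell_e,h\}$ in
$\Omega$. For $\tau\geq h$, define
\[
\lambda(\tau)=\sup_\Omega\frac{(w-A\tau)_+}{\ell_e}\in[0,A],\qquad
g(\tau)=\Big(\frac{V_e(\tau)^2}{(A\tau)^{n+p}}\Big)^{\frac1{2-p}}.
\]
The function $\lambda$ is nonincreasing. Estimate \eqref{low2} says that
$\int_h^\infty g(t)\,dt/t\leq C$. By \eqref{dyadic}, it is enough to prove
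\begin{equation}\label{sumg}
\sum_{j\geq0}g(2^jh)\leq C.
\end{equation}
By \eqref{sup}, $g(\tau)\leq C(\max w/(A\tau))^{\frac{n+p}{2-p}}$. So the terms
$\tau=2^jh$ with $2A\tau\geq\max w$ contribute at most $C$.

Suppose that $\tau\geq h$ and $2A\tau<\max w$. Then $\lambda(2\tau)$ is
positive and is attained at some $x_1\in\Omega$. Let $t=\ell_e(x_1)$. From
$2A\tau<w(x_1)\leq A\max\{t,h\}$ we get $t>2\tau$. Testing $\lambda(\tau)$ at
$x_1$ gives
\begin{equation}\label{drop}
\lambda(\tau)-\lambda(2\tau)\geq A\tau/t.
\end{equation}
By Fubini's theorem, some slice $\Sigma=\Omega\cap\{\ell_e=\sigma\}$ with
$0<\sigma<\tau$ has area at least $V_e(\tau)/\tau$. The open cone $D$ with base
$\Sigma$ and vertex $x_1$ has volume $|D|\geq tV_e(\tau)/(2n\tau)$. The concave
function
\[
v=w-\lambda(2\tau)\ell_e+A\tau
\]
is at most $3A\tau$ in $\Omega$. It is nonnegative on $\Sigma$ and at $x_1$,
hence in $D$. Since $w\leq At$ in $D$, Lemma \ref{local} (i) gives
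\[
(3A\tau)^n\geq c(At)^{-p}(t/\tau)^2V_e(\tau)^2.
\]
This means that $g(\tau)\leq C\tau/t$. By \eqref{drop},
$g(\tau)\leq C(\lambda(\tau)-\lambda(2\tau))/A$. These bounds telescope, and
\eqref{sumg} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{omega} and \eqref{low1}, $\omega(h)\geq cV(h)^{\frac2{n+p}}$ for all
$p\geq0$. This gives the lower bounds in (i) and (iii).

(i) If $p>1$, Lemma \ref{growth} allows us to use \eqref{power} with
$\mu=\frac{n+1}2$ and $f_0=CV(h)$. Then \eqref{up1} gives
$\omega(h)\leq CV(h)^{\frac2{n+p}}$.

(ii) Combine \eqref{omega}, \eqref{low2} and \eqref{up1}.

(iii) If $S_\beta<\infty$, use \eqref{power} with $\mu=\beta(n+p)/2$ and
$f_0=(S_\beta h^\beta)^{\frac{n+p}2}$. Then \eqref{up1} gives
$\omega(h)\leq C(n,p,\beta)S_\beta h^\beta$ for all $h>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $F_e=\p\Omega\cap\{\ell_e=0\}$. For small $h$, $\overline{K_e(h)}$
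contains a cone of height $h$ over $F_e$. Hence
$\liminf_{h\to0}V(h)/h\geq F/n$, and the lower bound follows from \eqref{low1}.

Next, let $h_i\to0$ and let $\nu_i\to e$ be unit vectors. Given
$\varepsilon>0$, for large $i$ the cap $K_{\nu_i}(h_i)$ lies in the
$\varepsilon$-neighborhood of $F_e$. So $V_{\nu_i}(h_i)/h_i$ is at most the
area of the projection of this neighborhood onto $\nu_i^\perp$. Letting
$i\to\infty$ and then $\varepsilon\to0$, and using the compactness of the
sphere, we obtain $\limsup_{h\to0}V(h)/h\leq F$. By \eqref{up1}, with
$\theta=2-q$,
\[
h^{-\frac2{n+p}}\omega(h)\leq C\left(\int_1^\infty
\Big(\frac{V(hs)}{hs}\Big)^{\frac2\theta}s^{\frac{2-n-p}\theta}\frac{ds}s
\right)^{\frac\theta{n+p}}.
\]
Since $V(t)/t$ is bounded and $n+p>2$, the reverse Fatou lemma gives the upper
bound.

(ii) Let $x,y\in K_e(t)$ with $t\leq1$. Then $d(\frac{x+y}2)<t$, so
$\|\frac{x+y}2\|_r\geq1-t$. Clarkson's inequality gives
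$\|\frac{x-y}2\|_r^r\leq1-(1-t)^r\leq rt$. Hence
$V(t)\leq C(n,r)t^{1+\frac{n-1}r}$. A direct computation gives
$V_{e_n}(t)\geq c(n,r)t^{1+\frac{n-1}r}$ for $t\leq1$. If $\beta<1$, the claim
follows from Theorem \ref{main} (iii) and \eqref{low1}. If $\beta\geq1$, then
$p\leq1$, and both sides of Theorem \ref{main} (ii) have the stated order.
\end{proof}

\section{Proofs of Theorem \ref{point} and Proposition \ref{face}}\label{sec4}

For Theorem \ref{point} (ii) we need the converse of \eqref{low2} in a single
direction. We build a barrier by adding one convex function for each dyadic
cap.

\begin{lem}\label{multi}
If $p\geq0$ and $n+p<4$, then $m_e(h)\leq C\,\W_{2-p}[V_e](h)$ for all $h>0$
and all unit vectors $e$.
\end{lem}

\begin{proof}
Note that $n\leq3$ and $p<2$. Let $H=\sup_\Omega\ell_e$. If $h\geq H$, then
$\W_{2-p}[V_e](h)$ and $\W_{2n}[V_e](h)$ are both constant multiples of
$|\Omega|^{\frac2{n+p}}$, and \eqref{up2} applies. Assume $h<H$. After a rigid
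motion and a shear preserving $\ell_e$, which change neither the equation nor
$V_e$ and $m_e$, we have $\ell_e=x_n$ and $0,He_n\in\Ob$. Let $h_j=2^jh$ for
$0\leq j\leq J$, where $J$ is the first index with $h_J\geq H$. Put
\[
\gamma=\frac{n+p}4<1,\qquad\varepsilon=2\gamma-(n+p-2)>0,\qquad
\alpha_j=\max_{0\leq i\leq J}2^{-\varepsilon|i-j|}\frac{V_e(h_i)^2}{h_i^{n+p}},
\]
\[
M=\Big(\sum_{j=0}^J\alpha_j^{\frac1{2-p}}\Big)^{2-p},\qquad
T_j=h_j\Big(\frac M{\alpha_j}\Big)^{\frac1{2-p}}.
\]
Since $\alpha_j\leq2^\varepsilon\alpha_{j+1}$, we have
\begin{equation}\label{Tj}
T_j\geq h_j,\qquad T_{j+1}\leq CT_j,\qquad\sum_{j=0}^J\frac{h_j}{T_j}=1.
\end{equation}
Bounding the maximum in $\alpha_j^{1/(2-p)}$ by a sum and using
\eqref{dyadic}, we also get
\begin{equation}\label{MW}
hM^{\frac1{n+p}}\leq C\,\W_{2-p}[V_e](h).
\end{equation}

{\it Step 1: Normalizing the caps.} The compact sets
$P_j=\{x':x\in\Ob,\ x_n\leq h_j\}\subset\R^{n-1}$ increase with $j$. Let
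$y_1,\dots,y_{n-1}\in P_j$. Then $\overline{K_e(h_j)}$ contains a simplex whose
vertices are $0$, $\frac12h_je_n$, and $n-1$ points projecting to the $y_i$.
Hence
\begin{equation}\label{dets}
|\det(y_1,\dots,y_{n-1})|\leq2\,n!\,V_e(h_j)/h_j.
\end{equation}
Let $Q_j=\bigcup_{i=j}^J2^{-\gamma(i-j)}P_i$. Among the $(n-1)\times(n-1)$
matrices with columns in $Q_j$, choose $Y_j$ with $|\det Y_j|$ maximal. It is
invertible. By Cramer's rule, all coordinates of $Y_j^{-1}y$ lie in $[-1,1]$
when $y\in Q_j$. Since $2^{-\gamma}Q_{j+1}\subset Q_j$, it follows that
\begin{equation}\label{Yj}
|Y_j^{-1}y|\leq\sqrt2\cdot2^{\gamma(i-j)}\quad(y\in P_i,\ i\geq j),\qquad
\|Y_j^{-1}Y_{j+1}\|\leq C.
\end{equation}
Each column of $Y_j$ belongs to a set $2^{-\gamma(l-j)}P_l$ with $l\geq j$. If
$i$ is the largest of these indices $l$, then \eqref{dets} gives
\[
|\det Y_j|^2\leq C2^{-2\gamma(i-j)}\frac{V_e(h_i)^2}{h_i^2}
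=C2^{-\varepsilon(i-j)}\frac{V_e(h_i)^2}{h_i^{n+p}}h_j^{n+p-2}
\leq C\alpha_jh_j^{n+p-2}.
\]
By the definition of $T_j$, this reads
\begin{equation}\label{detY}
|\det Y_j|^2\,T_j^{2-p}\leq CMh_j^n.
\end{equation}

{\it Step 2: The barrier and its size.} Let $\psi(s)=1+s-s^{\frac{2-p}4}$ for
$s\geq0$. This function is convex and tends to infinity as $s\to\infty$. It
satisfies $0<\psi(s)\leq1+s$, and $\psi\leq1$ on $[0,1]$. On each interval
$(0,S]$ we have $\psi''(s)\geq c(p,S)s^{-p}$. Define the convex functions
\[
\phi_j(x)=\sqrt{1+|Y_j^{-1}x'|^2}+\psi\Big(\frac{x_n}{T_j}\Big),\qquad
\Phi=h_0\phi_0+\sum_{j=0}^Jh_j(\phi_j-3)_+.
\]
By \eqref{Tj} and \eqref{Yj}, $\phi_j\leq\sqrt3+1<3$ in
$\Ob\cap\{x_n\leq h_j\}$. Thus the sum in $\Phi$ vanishes where $x_n\leq h$. If
$x\in\Ob$ and $h_{i-1}<x_n\leq h_i$, then
\[
\sum_{j=0}^Jh_j(\phi_j(x)-3)_+
\leq\sum_{j<i}h_j\Big(|Y_j^{-1}x'|+\frac{x_n}{T_j}\Big)
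\leq\sqrt2\,h_i\sum_{j<i}2^{-(1-\gamma)(i-j)}+x_n\leq Cx_n.
\]
Since $h_0\phi_0\leq3h+h_0(\phi_0-3)_+$, we obtain $0\leq\Phi\leq C(x_n+h)$ in
$\Ob$.

{\it Step 3: The Hessian of the barrier.} Fix $x\in\Omega$. If
$\phi_j(x)\leq3$ for all $j$, let $j=0$. Otherwise, let $j$ be the largest
index with $\phi_j(x)>3$; then $j<J$ and $\phi_{j+1}(x)\leq3$. In both cases
$\Phi-h_j\phi_j$ is convex near $x$, so $h_j\phi_j$ plus an affine function
touches $\Phi$ from below at $x$. In both cases, by \eqref{Tj} and \eqref{Yj},
we also have $|Y_j^{-1}x'|\leq C$ and $x_n\leq CT_j$. Therefore
$D^2\phi_j(x)>0$ and, by \eqref{detY},
\[
\det D^2(h_j\phi_j)(x)\geq
\frac{c\,h_j^n}{|\det Y_j|^2T_j^2}\Big(\frac{x_n}{T_j}\Big)^{-p}
\geq cM^{-1}(x_n+h)^{-p}.
\]
Lemma \ref{barrier} with $\ell=x_n+h$ gives $m_e(h)\leq ChM^{\frac1{n+p}}$, and
we conclude by \eqref{MW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
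By \eqref{omega}, it suffices to estimate $m_e$ uniformly in $e$.

(i) If $p>n$, then \eqref{dil} allows us to use \eqref{power} with $\mu=n$ and
$f_0=V_e(h)$. Together with \eqref{up2} and \eqref{low1}, this gives
$m_e(h)\asymp V_e(h)^{\frac2{n+p}}$.

(ii) Lemma \ref{multi} and \eqref{low2} give
$m_e(h)\asymp\W_{2-p}[V_e](h)$. The function $u$ is Lipschitz exactly when
$\sup_{h>0}\omega(h)/h<\infty$. Since $V_e\leq|\Omega|$, this is equivalent to
\eqref{Dini}.

(iii) Let $R=\diam\Omega$, $h=\ell_e(x)\in[d(x),R]$, and
$\Gamma_e=\sup_{t\geq h}\frac htV_e(t)^{\frac2{n+p}}$. By \eqref{dil} and
\eqref{low1}, $m_e(h)\geq c\Gamma_e$. In \eqref{up2}, split the integral at
$t=R$ and use that $V_e(t)=V_e(R)$ for $t\geq R$. This gives
\[
m_e(h)\leq C\Gamma_e\Big(1+\log\frac Rh\Big)^{\frac{2n}{n+p}}
\leq C\Gamma_e\Big(1+\log\frac R{d(x)}\Big)^2.
\]
It remains to take the infimum over $e$.
\end{proof}

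\begin{proof}[Proof of Proposition \ref{face}]
In this proof, constants may depend on all the data except $h$. The affine
function $\ell_e$ vanishes on $L$, because its restriction to $L$ has a local
minimum, equal to zero, at $x_0$. Choose affine coordinates
$(y,z,s)\in\R^k\times\R^{n-k-1}\times\R$ with origin $x_0$ such that
$L=\{z=0,s=0\}$, $s$ is a positive multiple of $\ell_e$, and $x_1$ lies on the
$s$-axis. The set $\Ob$ contains the convex hull of $\p\Omega\cap L$ and a ball
about $x_1$. So, after rescaling $y$, $z$ and $s$, we have
\[
\{|y|_\infty<2,\ |z|_\infty<2s,\ 0<s<2\}\subset\Omega\subset
\{|y|<C,\ |z|<Cs,\ 0<s<C\}.
\]
Multiplying $w$ by a constant restores the equation. Let $0<h<1/2$,
$N=|\log h|$ and $A=w(0,0,h)/h$. We must show that
$cN^{k+1}\leq A^{n+p}\leq CN^{k+1}$.

{\it Step 1: Upper bound.} Let $\sigma=s+h$, $\Lambda=1+2\sup_\Omega|y|^2$, and
\[
\Phi=\frac{|z|^2}\sigma+\frac\sigma N\big(|y|^2+\Lambda\log\sigma\big).
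\]
The second term is a logarithmic variant of the barriers in \cite{C,L1}. We
have $|\Phi|\leq C\sigma$ in $\Omega$. The Hessian of $\Phi$ in the variables
$(y,z)$ is diagonal, with $k$ entries $2\sigma/N$ and $n-k-1$ entries
$2/\sigma$. Its Schur complement in $D^2\Phi$ is
$(\Lambda-2|y|^2)/(N\sigma)$. Hence $D^2\Phi>0$ and
\[
\det D^2\Phi\geq N^{-k-1}\sigma^{2k-n}=N^{-k-1}\sigma^{-p}.
\]
Lemma \ref{barrier} with $\ell=\sigma$ gives $A^{n+p}\leq CN^{k+1}$.

{\it Step 2: Lower bound.} Let $U(y,\zeta,s)=w(y,s\zeta,s)$ for
$|y|_\infty,|\zeta|_\infty\leq2$ and $0\leq s\leq2$. This function is
nonnegative. It is concave in $(y,\zeta)$ for fixed $s$, and concave in $(y,s)$
for fixed $\zeta$. On
\[
Q=\{|y|_\infty\leq1,\ |\zeta|_\infty\leq1,\ h\leq s\leq1\}
\]
we therefore have
\begin{equation}\label{Ub}
U\leq2U(0,0,s)\leq2As,\qquad|U_{\zeta_j}|\leq U\leq2As,\qquad
|U_s|\leq U/s\leq2A.
\end{equation}
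The tangent plane of $U(\cdot,\zeta,\cdot)$ at $(y,s)$ is nonnegative at
$(y\pm e_i,0)$. Thus
\begin{equation}\label{Uy}
|U_{y_i}|\leq U-sU_s=-s^2\p_s(U/s)\quad\text{in }Q.
\end{equation}
Apply Hadamard's inequality to $-D^2w$ in the basis formed by the coordinate
vectors of $y$ and $z$ and the vector $(0,\zeta,1)$. This basis has determinant
one. Multiplying by $s^p=s^{n-2k}$, we find in $Q$
\begin{equation}\label{Had}
(2A)^{-p}\leq\Big(\frac Us\Big)^{-p}\leq
(-sU_{ss})\prod_{i=1}^k\frac{-U_{y_iy_i}}s
\prod_{j=1}^{n-k-1}\frac{-U_{\zeta_j\zeta_j}}s.
\end{equation}
Let $d\mu=s^{-1}dy\,d\zeta\,ds$, so that $\mu(Q)=2^{n-1}N$. We integrate each
of the $n$ nonnegative factors first in its own variable. By \eqref{Ub} and
\eqref{Uy},
\[
\int_Q-sU_{ss}\,d\mu\leq CA,\qquad
\int_Q\frac{-U_{\zeta_j\zeta_j}}s\,d\mu\leq CAN,
\]
\[
\int_Q\frac{-U_{y_iy_i}}s\,d\mu\leq
C\sup_{|y|_\infty,|\zeta|_\infty\leq1}\int_h^1-\p_s(U/s)\,ds\leq CA.
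\]
Take the $n$th root of \eqref{Had}, integrate against $\mu$, and apply
H\"older's inequality. The result is $A^{-p}N^n\leq CA^nN^{n-k-1}$, that is,
$A^{n+p}\geq cN^{k+1}$.
\end{proof}

\end{document}
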